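\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Sp}{\mathcal{S}_p}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Strong solutions of the squared Bessel matrix equation]{From squared Bessel particles to strong solutions of the matrix equation}
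\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Squared Bessel particle systems are the eigenvalue processes of the $p\times p$ matrix equation $dY=\sqrt{|Y|}\,dW+dW^T\sqrt{|Y|}+\alpha I\,dt$. We extend strong existence and pathwise uniqueness from the particles to the whole matrix. Both hold for every real $\alpha$ if $\dim\ker Y_0\le1$, and for every symmetric $Y_0$ if $|\alpha|\ge p$. They do not hold in all cases: for $p\ge3$ and $|\alpha|=p-1$ there is no strong solution starting from zero.
\end{abstract}
\maketitle

\section{Introduction}

Let $\alpha\in\R$. This paper concerns the squared Bessel particle system
\begin{equation}\label{eq:part}
dX_i=2\sqrt{|X_i|}\,dB_i+\Big(\alpha+\sum_{j\ne i}\frac{|X_i|+|X_j|}{X_i-X_j}\ind_{\{X_i\ne X_j\}}\Big)dt,\qquad X_1\le\dots\le X_p,
\end{equation}
and the matrix equation from which it comes,
\begin{equation}\label{eq:mat}
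dY=\sigma(Y)\,dW+dW^T\sigma(Y)+\alpha I\,dt,\qquad \sigma(Y)=\sqrt{|Y|}.
\end{equation}
Here $Y$ takes values in the space $\Sp$ of real symmetric matrices and $W$ is a $p\times p$ Brownian matrix. For $p=1$ both are the squared Bessel equation, which always has a unique strong solution \cite{yw}. On non-negative definite matrices \eqref{eq:mat} is the Wishart equation of Bru \cite{bru}. As long as the eigenvalues of $Y$ are distinct, they solve \eqref{eq:part} with $dB_i=v_i^TdWv_i$, where the $v_i$ are unit eigenvectors \cite{gm13}.

Graczyk and Ma{\l}ecki \cite{gm19} proved that \eqref{eq:part} has a unique non-colliding strong solution $BESQ^{(\alpha)}_{nc}$ for every $\alpha$ and every starting point, and that there is no other solution if $|\alpha|\notin\{0,\dots,p-2\}$. Systems with weaker repulsion were then studied by Jourdain and Kahn \cite{jk} and by Ma{\l}ecki \cite{m26}. Recently Lenczewska, Ma{\l}ecki and So{\l}tysiak \cite{lms} obtained a unique non-sticky strong solution for every positive strength of repulsion, every dimension parameter and every starting point.

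These results do not tell whether $W$ determines $Y$, or even its spectrum, because the Brownian motions $B_i$ depend on the solution. Strong existence and pathwise uniqueness for the matrix equation are stated as an open question in \cite[Section 3.4]{gm13}. As far as we know, for $p\ge2$ they have been available only in the range $\alpha\ge p+1$, in which a positive definite solution never becomes singular and so never meets the points where $\sigma$ fails to be Lipschitz \cite{bru,mps}.

We prove them for \emph{every real} $\alpha$ when $\dim\ker Y_0\le1$. This includes all starting points with distinct eigenvalues, which is the setting of \cite{gm13}, and the Wishart processes with $p-1<\alpha<p+1$, which hit the boundary of the cone. We also prove them for \emph{every} $Y_0\in\Sp$ when $|\alpha|\ge p$. One might then expect \eqref{eq:mat} to be well posed whenever \eqref{eq:part} is. We show that this is false for each $p\ge3$.

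The first of these proofs uses a power of the smallest eigenvalue, following Swart \cite{swart} and DeBlassie \cite{deb}. Their argument needs a large enough drift at the boundary (see also \cite{lp}), and Proposition \ref{prop:one} removes this restriction. The second proof rests on a monotonicity property of the equation for $\sqrt Y$, in the spirit of \cite{cl}. The counterexample combines scaling with instability of the linearized equation. A mechanism of this kind is used by Luo and Zhao \cite{lz} for equations with additive noise and critical drift.

The results are stated in Section \ref{sec:res}. Section \ref{sec:zero} describes the part of the spectrum that is close to zero. Uniqueness is proved in Section \ref{sec:uniq}, and the counterexample in Section \ref{sec:counter}.

\section{Existence and uniqueness of solutions of the matrix equation}\label{sec:res}

The function $\sigma$ is continuous and has sublinear growth, so \eqref{eq:mat} has a global weak solution from every starting point. We say that it has a \emph{unique strong solution} if pathwise uniqueness holds among all $\Sp$-valued solutions; strong existence then follows from \cite{yw}. No condition on signs or collisions of eigenvalues is imposed.

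\begin{definition}
Let $\rk^+(y)$ and $\rk^-(y)$ be the numbers of strictly positive and strictly negative eigenvalues of $y\in\Sp$. The \textbf{corank} and the \textbf{local dimension} at $y$ are
\[
m(y)=\dim\ker y,\qquad \delta(y)=\alpha-\rk^+(y)+\rk^-(y).
\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $\alpha\in\R$ and $y\in\Sp$. Suppose that
\begin{itemize}
\item[(a)] $m(y)\le1$, or
\item[(b)] $|\delta(y)|\ge m(y)$.
\end{itemize}
Then \eqref{eq:mat} with $Y_0=y$ has a unique strong solution. Its eigenvalues are distinct for all $t>0$ and form the system $BESQ^{(\alpha)}_{nc}$.
\end{theorem}

Since $|\delta(y)|\ge|\alpha|-p+m(y)$, condition (b) holds for all $y$ if $|\alpha|\ge p$. The next result shows that $p$ cannot be replaced here by $p-1$, although \eqref{eq:part} has a unique strong solution for $|\alpha|=p-1$.

\begin{theorem}\label{thm:counter}
Let $p\ge3$ and $|\alpha|=p-1$. Equation \eqref{eq:mat} with $Y_0=0$ has a solution which is unique in law, but it has no strong solution.
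\end{theorem}

\begin{corollary}\label{cor:int}
Let $p\ge3$ and let $\alpha$ be an integer. Equation \eqref{eq:mat} has a unique strong solution for every starting point if and only if $|\alpha|\ge p$.
\end{corollary}

\begin{remark}
We do not classify all pairs $(\alpha,y)$ with $m(y)\ge2$ and $|\delta(y)|<m(y)$. In particular the case $y=0$, $p-1<\alpha<p$ remains open.
\end{remark}

We write $\ip ab=\tr(a^Tb)$ and $\|a\|^2=\ip aa$. Positive constants $c,C$ may change from line to line. The substitution $(Y,W,\alpha)\to(-Y,-W,-\alpha)$ preserves \eqref{eq:mat} and changes the sign of $\delta$, so we may assume $\delta(y)\ge0$.

\section{Eigenvalues close to zero}\label{sec:zero}

Fix $y$ with $m=m(y)\ge1$ and put $\delta=\delta(y)$. Take $\kappa>0$ such that all non-zero eigenvalues of $y$ have modulus greater than $3\kappa$. A matrix within distance $\kappa$ of $y$ has $m$ \emph{small} eigenvalues in $[-\kappa,\kappa]$ and $p-m$ \emph{large} eigenvalues $x_k$ outside $[-2\kappa,2\kappa]$. The spectral projection $Q$ onto the small eigenvalues and the function $\sigma_0=(I-Q)\sigma$ are smooth on this ball.

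Let $Y$ be a solution from $y$, considered up to its exit time from the ball. Choose a $p\times m$ matrix $E_0$ whose columns are an orthonormal basis of $\ker y$, and solve the Stratonovich form of Kato's transport equation \cite{kato},
\[
dE=(\circ\, dQ\;Q-Q\circ dQ)\,E,\qquad Q=Q(Y).
\]
Then $E^TE=I$, $EE^T=Q$ and $E^T\circ dE=0$. Put $G=E^TYE$ and $dB=E^TdWE$. Thus $G_0=0$, $B$ is an $m\times m$ Brownian matrix, and
\begin{equation}\label{eq:split}
\sigma(Y)=\sigma_0(Y)+E\,\sigma(G)E^T.
\end{equation}

\begin{lemma}\label{lem:block}
We have
\begin{equation}\label{eq:G}
dG=\sigma(G)dB+dB^T\sigma(G)+(\delta I+K)dt,\qquad K=\sum_k\big(|G|+\sgn(x_k)G\big)(G-x_k)^{-1}.
\end{equation}
If $\delta\ge m-1$, then $G\ge0$ and $K=2GH$, where $H=\sum_{x_k>0}(G-x_k)^{-1}$ is a smooth function of $(Y,E)$.
\end{lemma}

\begin{proof}
Since $YE=EG$, we have $dG=E^T(\circ\,dY)E$. Let $v_k$ be orthonormal eigenvectors for the large eigenvalues. The martingale part of $dE$ is $\sum_kv_kv_k^T\,dY\,E(G-x_k)^{-1}$, and $E^TdYv_k\,v_k^TdYE=(|G|+|x_k|)dt$. Hence the drift of $G$ is $\alpha I+\sum_k(|G|+|x_k|)(G-x_k)^{-1}=\delta I+K$. The function $H$ is smooth because $H=\chi'(G)\chi(G)^{-1}$, where the polynomial $\chi(z)=\prod_{x_k>0}(z-x_k)$ depends smoothly on $Y$.

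For positivity we use the sum of the negative parts of the eigenvalues, as is done for particles in \cite{lms}. Take smooth convex functions $f=f_\eps$ with $f=0$ on $[0,\infty)$, $-1\le f'\le0$, $|x|f''(x)\le\eps$ and $f_\eps(x)\to x^-$ as $\eps\to0$. In an eigenbasis of $G$, with eigenvalues $g_i$, the drift of $\tr f(G)$ is
\[
\sum_i f'(g_i)(\delta+K_{ii})+2\sum_i|g_i|f''(g_i)+\sum_{i<j}(|g_i|+|g_j|)\frac{f'(g_i)-f'(g_j)}{g_i-g_j}.
\]
Each term of the last sum is at most $|f'(g_i)|+|f'(g_j)|+2\eps$, and $|K_{ii}|\le C|g_i|$. So for $\delta\ge m-1$ the drift is at most $C\eps+C\tr G^-$. Taking expectations, letting $\eps\to0$ and using Gronwall's lemma we get $G^-=0$.
\end{proof}

\begin{lemma}\label{lem:coll}
Let $Y$ be a solution such that $m(Y_t)\le1$ for almost every $t$ in a random interval $(0,\tau)$, where $\tau>0$ a.s. Then its eigenvalues are distinct for all $t>0$ and form the system $BESQ^{(\alpha)}_{nc}$.
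\end{lemma}

\begin{proof}
Let $z$ have a non-zero eigenvalue of multiplicity $k\ge2$, with unit eigenvector $u$. For $z'$ near $z$ let $\Pi(z')$ be the spectral projection onto the $k$ nearby eigenvalues. The smooth function
\[
F(z')=u^T\Pi(z')\big(z'-k^{-1}\tr(z'\Pi(z'))I\big)u
\]
vanishes when these eigenvalues coincide, and $\nabla F(z)=uu^T-\Pi(z)/k$. Therefore the density $4\|\sigma\nabla F\|^2$ of $d\langle F(Y)\rangle$ is positive near $z$. By the occupation formula $Y$ spends zero time in $\{F=0\}$ near $z$. Countably many such sets cover all matrices with a multiple non-zero eigenvalue.

By Fubini's theorem there are thus deterministic $t_n\downarrow0$ such that $Y_{t_n}$ has distinct eigenvalues a.s.\ on $\{t_n<\tau\}$. By \cite[Theorems 3 and 5]{gm13}, the eigenvalues of a solution which starts with distinct eigenvalues solve \eqref{eq:part} and never collide; these theorems apply because $|x|$ is Lipschitz and convex. So \eqref{eq:part} holds on $(0,\infty)$ without collisions. The interaction terms are integrable at $t=0$, since those which remain in the equation for $X_1+\dots+X_k$ all have the same sign.
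\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:uniq}

We first prove uniqueness for a short time. In corank one it follows from a general statement.

\begin{proposition}\label{prop:one}
Let $x,q,b,b_0,\sigma_0,\sigma_1$ be Lipschitz functions near a point $y$ of a Euclidean space, with $x(y)=0<b(y)$. Suppose that, until it leaves a neighbourhood of $y$, a process $Y$ with $Y_0=y$ satisfies $X:=x(Y)\ge0$ and
\[
dY=\big(\sigma_0(Y)+\sqrt X\sigma_1(Y)\big)dW+b_0(Y)dt,\qquad dX=2\sqrt X\ip{q(Y)}{dW}+b(Y)dt.
\]
Then any two such processes $Y,Y'$ driven by the same Brownian motion $W$ coincide up to an a.s.\ positive time.
\end{proposition}

\begin{proof}
Choose $\gamma\in(1/2,1)$ and a small ball around $y$ on which $x\le1$ and
\[
a:=\gamma\big(b-2(1-\gamma)\|q\|^2\big)\ge c>0.
\]
Let $\tau$ be the first time at which $Y$ or $Y'$ leaves this ball. Before $\tau$ the drift of $(X+\vartheta)^\gamma$ lies between $c(X+\vartheta)^{\gamma-1}$ and $C(X+\vartheta)^{\gamma-1}$. Letting $\vartheta\downarrow0$ we see that
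\[
A_t=\int_0^{t\wedge\tau}\big(X^{\gamma-1}+X'^{\,\gamma-1}\big)ds
\]
has finite expectation, that $X,X'>0$ at almost every time, and that $U=X^\gamma$ satisfies
\[
dU=2\gamma X^{\gamma-1/2}\ip{q(Y)}{dW}+a(Y)X^{\gamma-1}dt.
\]
Put $M=\max(X,X')$, $D=U-U'$ and $S=U+U'$. Before $\tau$ we have $1\le M^{\gamma-1}\le\dot A$, where $\dot A=dA/dt$, and
\begin{equation}\label{eq:elem}
|\sqrt X-\sqrt{X'}|\le M^{1/2-\gamma}|D|,\qquad |X^{\gamma-1}-X'^{\,\gamma-1}|\ge(1-\gamma)\frac{|D|}{M}.
\end{equation}

Fix $\eps\in(0,1)$ and $t>0$. Let $\tau_\eps=\inf\{s:\|Y_s-Y'_s\|\ge\eps\}$ and $\theta=t\wedge\tau\wedge\tau_\eps$. The constants below do not depend on $\eps$ or $t$. On $[0,\theta]$ we apply It\^o's formula to
\[
F=\sqrt{D^2+\eps^2S^2}.
\]
The singularity at $U=U'=0$ is harmless. Indeed, the approximations $(F^2+\vartheta)^{1/2}$ have bounded gradients and their second order terms are bounded by $C\eps^{-1}M^{\gamma-1}$, which is integrable.

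The numbers $D$ and $X^{\gamma-1}-X'^{\,\gamma-1}$ have opposite signs, and $|a(Y)-a(Y')|\le C\eps$. Hence the first order part of the drift of $F$ is at most
\[
-c\frac{D^2}{FM}+C\eps\dot A\le-c\frac{|D|}{M}+C\eps\dot A,
\]
where we used $D^2/F\ge|D|-\eps S$. The second order part is $2\eps^2F^{-3}(U'dU-UdU')^2$. By \eqref{eq:elem} its density is
\[
\frac{8\gamma^2\eps^2(XX')^{2\gamma-1}}{F^3}\big\|\sqrt{X'}q(Y)-\sqrt Xq(Y')\big\|^2
\le\frac{C\eps^2M^{2\gamma-1}(D^2+\eps^2M^{2\gamma})}{F^3}\le C\eps M^{\gamma-1}.
\]
Since $F_0=0$ and $F\ge0$, it follows that
\[
\ex\int_0^\theta\frac{|D|}{M}\,ds\le C\eps\,\ex A_t.
\]
On $[0,\theta]$ we also have
\[
(\sqrt X-\sqrt{X'})^2\le|X-X'|\frac{|\sqrt X-\sqrt{X'}|}{\sqrt M}\le C\eps\frac{|D|}{M}.
\]
It\^o's formula for $\|Y-Y'\|^2$ now gives
\[
\eps^2\,\pr(\tau_\eps\le t\wedge\tau)\le\ex\|Y_\theta-Y'_\theta\|^2\le C\,\ex\int_0^\theta\big(\eps^2+(\sqrt X-\sqrt{X'})^2\big)ds\le C\eps^2\,\ex A_t.
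\]
Divide by $\eps^2$ and let $\eps\to0$. The probability that $Y$ and $Y'$ differ somewhere on $[0,t\wedge\tau]$ is at most $C\ex A_t$, and this tends to $0$ with $t$.
\end{proof}

\begin{remark}
With $x(y)=1-\|y\|^2$, Proposition \ref{prop:one} gives pathwise uniqueness for Swart's equation $dY=\sqrt{2(1-\|Y\|^2)}\,dW-cY\,dt$ in the unit ball for all $c>0$. The conditions in \cite{swart} and \cite{deb} are $c\ge1$ and $c>2(\sqrt2-1)$.
\end{remark}

For corank $m\ge2$ we use the square root of the block $G$. Let $R$ be a positive definite $m\times m$ matrix with eigenvalues $r_1\le\dots\le r_m$. For an $m\times m$ matrix $A$ let $\Lambda_R(A)$ be the solution $\Lambda$ of $R\Lambda+\Lambda R=RA+A^TR$, and put $\beta(R)=\sum_lr_l(R+r_l)^{-2}-\frac14R^{-1}$. Both depend smoothly on $R$. In an eigenbasis of $R$ the matrix $\beta(R)$ is diagonal and
\[
\Lambda_R(A)_{ij}=\frac{r_iA_{ij}+r_jA_{ji}}{r_i+r_j},\qquad \beta(R)_{ii}=\sum_{l\ne i}\frac{r_l}{(r_i+r_l)^2}.
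\]
Linear maps such as $\Lambda_R$ are given the Hilbert--Schmidt norm.

\begin{lemma}\label{lem:mono}
For positive definite $R$ and $R'$,
\[
2\ip{R-R'}{\beta(R)-\beta(R')}+\|\Lambda_R-\Lambda_{R'}\|^2\le0,\qquad
\|\Lambda_R-\Lambda_{R'}\|\le C\Big(\frac1{r_2}+\frac1{r_2'}\Big)\|R-R'\|.
\]
\end{lemma}

\begin{proof}
Let a dot denote the derivative in a symmetric direction $\eta$. We show that
\begin{equation}\label{eq:inf}
2\ip\eta{\dot\beta}+\|\dot\Lambda\|^2\le0,\qquad\|\dot\Lambda\|\le C\|\eta\|/(r_1+r_2).
\end{equation}
The lemma follows by integration along the segment from $R'$ to $R$, Jensen's inequality and the concavity of $R\mapsto r_1+r_2$. By continuity we may assume that the $r_i$ are distinct, and we work in an eigenbasis.

We have $A-\Lambda_R(A)=\Omega R$, where $\Omega_{ij}=(A_{ij}-A_{ji})/(r_i+r_j)$. Differentiating the equation for $\Lambda$ we obtain
\[
\dot\Lambda(A)_{jl}=\frac{P_{jl}+P_{lj}}{r_j+r_l},\qquad P=\eta\Omega R.
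\]
As $\Omega_{ii}=0$, this gives the second inequality in \eqref{eq:inf}. If $A$ has independent standard Gaussian entries, then
\[
\ex P_{jl}^2=\sum_i\frac{2r_l^2\eta_{ij}^2}{(r_i+r_l)^2}-\frac{\eta_{jl}^2}2,\qquad
\ex P_{jl}P_{lj}=\ind_{\{j=l\}}\sum_i\frac{2r_j^2\eta_{ij}^2}{(r_i+r_j)^2}-\frac{2r_jr_l\eta_{jj}\eta_{ll}}{(r_j+r_l)^2}.
\]
With $w_{ijl}=r_l(r_i+r_l)^{-2}(r_j+r_l)^{-2}$ we therefore get
\begin{align*}
\|\dot\Lambda\|^2&=4\sum_{i,j,l}\eta_{ij}^2r_lw_{ijl}-4\sum_{i,l}\frac{r_ir_l\eta_{ii}\eta_{ll}}{(r_i+r_l)^4},\\
\ip\eta{\dot\beta}&=\sum_{i,j}\eta_{ij}^2\Big(\frac1{4r_ir_j}-\sum_l(r_i+r_j+2r_l)w_{ijl}\Big)+\sum_{i,l}\eta_{ii}\eta_{ll}\frac{r_i-r_l}{(r_i+r_l)^3}.
\end{align*}
The last sum vanishes by antisymmetry. Thus
\[
2\ip\eta{\dot\beta}+\|\dot\Lambda\|^2=\sum_{i,j}\eta_{ij}^2\Big(\frac1{2r_ir_j}-2(r_i+r_j)\sum_lw_{ijl}\Big)-4\sum_{i,l}\frac{r_ir_l\eta_{ii}\eta_{ll}}{(r_i+r_l)^4}.
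\]
For $i\ne j$ the terms $l=i$ and $l=j$ together cancel $1/(2r_ir_j)$, so the bracket is non-positive. The terms with diagonal entries of $\eta$ add up to $-2\sum_{i\ne l}r_ir_l(r_i+r_l)^{-4}(\eta_{ii}+\eta_{ll})^2\le0$.
\end{proof}

\begin{proposition}\label{prop:many}
Let $\delta(y)\ge m(y)\ge2$. Two solutions of \eqref{eq:mat} from $y$ with the same $W$ coincide until they leave the ball of Section \ref{sec:zero}. They are invertible at almost every time before that.
\end{proposition}

\begin{proof}
We work up to the first exit time of either solution. Put $\nu=\delta-m\ge0$. By Lemma \ref{lem:block}, $G\ge0$. Let $R=\sqrt G$, with eigenvalues $r_i$, and let $\rho_i=(r_i^2+\eps)^{1/2}$. We apply It\^o's formula to $R_\eps=(G+\eps I)^{1/2}$, using $R_\eps dR_\eps+dR_\eps R_\eps+dR_\eps dR_\eps=dG$. In an eigenbasis of $G$ the martingale part has entries $(r_idB_{ij}+r_jdB_{ji})/(\rho_i+\rho_j)$. The drift is diagonal, with entries
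\[
\frac\nu{2\rho_i}+\beta(R_\eps)_{ii}+\ell_i+\frac{r_i^2H_{ii}}{\rho_i},\qquad
\ell_i=\frac\eps{2\rho_i^3}+\sum_{l\ne i}\frac\eps{\rho_i(\rho_i+\rho_l)^2}\le\frac{m\eps}{\rho_i^3}.
\]
The first three terms are non-negative and the last is bounded. Taking traces and expectations, we find that the integral of each term over a bounded time interval has expectation bounded uniformly in $\eps$. Now $\ell_1\ge\eps^{-1/2}/2$ on $\{r_1=0\}$, and $\tr\beta(R_\eps)=\sum_{i<l}(\rho_i+\rho_l)^{-1}$. Hence $r_1>0$ at almost every time, and $\nu/r_1+1/r_2$ is locally integrable.

Let $\eps\to0$. By dominated convergence all integrals except that of $\ell$ converge locally uniformly in probability. So this one converges too, and
\[
dR=\Lambda_R(E^TdWE)+\Big(\frac\nu2R^{-1}+\beta(R)+RH\Big)dt+dL,
\]
where $L$ is continuous and has non-negative definite increments. Moreover $\int\ip R{dL}=0$, since $r_i\ell_i\le m\eps/\rho_i^2$ tends to $0$ boundedly at almost every time.

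Use the same $E_0$ for both solutions and put $V=\|R-R'\|^2+\|Y-Y'\|^2+\|E-E'\|^2$. By \eqref{eq:split}, the It\^o coefficients of $Y$ and $E$ are Lipschitz functions of $(Y,E,R)$, and so is $RH$. We have
\[
\ip{R-R'}{R^{-1}-R'^{-1}}\le0,\qquad\ip{R-R'}{dL-dL'}=-\ip R{dL'}-\ip{R'}{dL}\le0.
\]
The diffusion coefficient of $R-R'$ has norm at most $\|\Lambda_R-\Lambda_{R'}\|+C\|E-E'\|$. By Lemma \ref{lem:mono} the finite variation part of $dV$ is at most $kV\,dt$, where $k=C(1+1/r_2+1/r_2')$ is locally integrable. Then $V_t\exp(-\int_0^tk\,ds)$ is a non-negative local supermartingale starting from $0$, so $V=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Y,Y'$ be solutions from $y$ with the same $W$, and let $\tau_0=\inf\{t:Y_t\ne Y'_t\}$. We claim that $\tau_0>0$ a.s. If $m=0$, then $\sigma$ is smooth near $y$. If $m=1$ and $\delta=0$, then Lemma \ref{lem:block} applied to $Y$ and to $-Y$ gives $G=0$, so both solutions satisfy the equation with the smooth coefficient $\sigma_0$. If $m=1$ and $\delta>0$, then by \eqref{eq:split} and Lemma \ref{lem:block} we can apply Proposition \ref{prop:one} with $X=G$, $q=Q$ and $b=\delta+2GH$. The remaining case is Proposition \ref{prop:many}.

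In all these cases Lemma \ref{lem:coll} applies and gives the assertion on eigenvalues. In particular $m(Y_{\tau_0})\le1$ on $\{\tau_0<\infty\}$. Conditionally on the past at $\tau_0$, the shifted processes are two solutions from the same point $Y_{\tau_0}$. By the claim they coincide for a positive time, which contradicts the definition of $\tau_0$. Hence $\tau_0=\infty$ a.s.
\end{proof}

\section{Proofs of Theorem \ref{thm:counter} and Corollary \ref{cor:int}}\label{sec:counter}

Let $p\ge3$ and $\alpha=p-1$. We shall see that small perturbations are greatly amplified when the smallest positive eigenvalue comes close to zero. The first lemma shows that the amplification is not lost afterwards. It is the only place where $p\ge3$ is needed.

\begin{lemma}\label{lem:log}
Let $dZ=\eta\,dW+dW^T\eta$, where $\eta$ is a continuous adapted process in $\Sp$ and $Z_0\in\Sp\setminus\{0\}$. Then $Z$ never vanishes and
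\begin{equation}\label{eq:floor}
\pr\big(\inf_t\|Z_t\|\le e^{-\lambda}\|Z_0\|\big)\le Ce^{-c\lambda},\qquad\lambda>0.
\end{equation}
Moreover, the processes
\[
J_t=\int_0^t\frac{\|\eta_s\|^2}{\|Z_s\|^2}\,ds,\qquad Z^*_t=\sup_{s\le t}\log\frac{\|Z_s\|}{\|Z_0\|}
\]
satisfy $\ex J_t\le C(1+\ex Z_t^*)$ and $\ex Z_t^*\le C(1+\ex J_t)$. The constants depend only on $p$.
\end{lemma}

\begin{proof}
Let $a=1/(2p)$, $z^\circ=z-a(\tr z)I$ and $\Phi(z)=\ip z{z^\circ}$, so that $\|z\|^2/2\le\Phi(z)\le\|z\|^2$. For a unit vector $v$ we have $\Phi(vv^T)=1-a$. The Cauchy--Schwarz inequality for $\Phi$ gives $(v^Tz^\circ v)^2\le(1-a)\Phi(z)$, and hence $\|\eta z^\circ\|^2\le(1-a)\|\eta\|^2\Phi(z)$. By It\^o's formula
\[
d\Phi(Z)=4\ip{\eta Z^\circ}{dW}+(2p+2-4a)\|\eta\|^2dt.
\]
So the drift of $\log\Phi(Z)$ is at least $(2p-6+4a)\|\eta\|^2/\Phi(Z)$. Until $Z$ vanishes we thus have $d\log\Phi(Z)=dN+k\,dJ$, where $c\le k\le C$ and $N$ is a local martingale with $d\langle N\rangle\le C\,dJ$. For small $\theta>0$ the process $\Phi(Z)^{-\theta}$ is then a local supermartingale, which proves \eqref{eq:floor} and shows that $Z\ne0$. The last two bounds follow by optional stopping at the times when $J$ reaches $n$, and by Doob's inequality, respectively.
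\end{proof}

Let $\M$ be the manifold of non-negative definite matrices of rank $p-1$. If $N$ is a $(p-1)\times p$ Brownian matrix, then $N^TN$ is a weak solution of \eqref{eq:mat}, see \cite{bru}. By Theorem \ref{thm:main}, the solution from a point of $\M$ therefore stays in $\M$ and has distinct eigenvalues for $t>0$. In this section we number them $0=x_0<x_1<\dots<x_{p-1}$ and put $s_i=\sqrt{x_i}$. Matrix entries are taken in a continuous orthonormal eigenbasis $v_0,\dots,v_{p-1}$; in particular $dW_{ij}=v_i^TdWv_j$ defines a Brownian matrix. The equations for eigenvalues and eigenvectors \cite[Theorem 3]{gm13} read
\begin{align}
ds_i&=dW_{ii}+\Big(\frac1{2s_i}+\sum_{k\ne0,i}\frac{s_i}{x_i-x_k}\Big)dt,\qquad i\ge1,\label{eq:s}\\
dv_i&=\sum_{k\ne i}\frac{s_kdW_{ki}+s_idW_{ik}}{x_i-x_k}\,v_k-\frac12\sum_{k\ne i}\frac{x_i+x_k}{(x_i-x_k)^2}\,v_i\,dt,\qquad i\ge0.\label{eq:v}
\end{align}
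The restriction of $\sigma$ to $\M$ is smooth. By localization, the solution is differentiable in probability with respect to its starting point in $\M$. The derivative $\xi$ is tangent to $\M$, that is $\xi_{00}=0$, and solves the linear equation
\begin{equation}\label{eq:lin}
d\xi=\eta\,dW+dW^T\eta,\qquad \eta_{00}=0,\quad\eta_{ij}=\frac{\xi_{ij}}{s_i+s_j}\ \text{ for }(i,j)\ne(0,0).
\end{equation}

\begin{proposition}\label{prop:tail}
Let $Y_0\in\M$ have distinct eigenvalues and let $\xi(0)$ be a unit tangent vector. Then $\pr(\sup_{t\le1}\|\xi(t)\|\ge e^\lambda)\ge c/\lambda$ for all large $\lambda$.
\end{proposition}

\begin{proof}
Choose disjoint compact intervals $I_1\ni0,I_2,\dots,I_{p-1}$ in $[0,\infty)$ with $s_i(0)$ in the interior of $I_i$. Let $\K\subset\M$ be the set where $s_i\in I_i$ for all $i\ge1$, and define $\K'$ in the same way with slightly larger disjoint intervals. Put $\eps=e^{-\lambda}$. Constants may depend on these intervals but not on $\lambda$.

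\smallskip
\textbf{Step 1: descent.} The sum in \eqref{eq:s} equals $\partial_{s_i}\log V$, where $V=\prod_{1\le i<j}(x_j-x_i)^{1/2}$. Let $\mathcal G$ be the generator of $p-1$ independent two-dimensional Bessel processes. With respect to these processes the law of $s$, stopped on leaving $\K\cap\{s_1\ge\eps\}$, has the Girsanov density
\[
\frac{V(s(t))}{V(s(0))}\exp\Big(-\int_0^t\frac{\mathcal GV}{V}\Big).
\]
For $t\le1/2$ it is bounded below uniformly in $\eps$, because $V$ is a smooth positive function of the $x_i$ on the closure of $\K$. A planar Brownian motion hits the disc of radius $\eps$ before time $1/2$, and before leaving a fixed concentric disc containing its starting point, with probability at least $c/\log(1/\eps)$. Together with \eqref{eq:floor} this shows that, with probability at least $c/\lambda$, there is a stopping time $\tau_1\le1/2$ at which
\[
Y\in\K,\qquad s_1=\eps,\qquad\|\xi\|\ge\eps.
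\]

\smallskip
\textbf{Step 2: a lower bound for $\xi_{10}$.} By \eqref{eq:v} and \eqref{eq:lin}, the entries $\xi_{ij}$ solve a linear system whose coefficients are rational functions of $s$. On $\K'\cap\{\eps/2\le s_1\le2\eps\}$ these coefficients, their derivatives and the drift in \eqref{eq:s} are bounded by $\eps^{-C}$. For $j\ge1$ the martingale part of $d\xi_{j0}$ is
\[
\sum_k(\eta_{jk}dW_{k0}+\eta_{0k}dW_{kj})+\sum_{k\ne0,j}\xi_{k0}\frac{s_kdW_{kj}+s_jdW_{jk}}{x_j-x_k}-\sum_{k\ge1}\frac{\xi_{jk}}{s_k}dW_{k0}.
\]
For $j,k\ge1$ the coefficient of $dW_{k0}$ in $d\xi_{j0}$ is thus $-\xi_{jk}s_j/(s_k(s_j+s_k))$, of modulus at least $c\eps|\xi_{jk}|$. For $j\ge2$ the coefficient of $dW_{1j}$ in $d\xi_{10}$ is $\xi_{j0}s_1/(x_1-x_j)$, of modulus at least $c\eps|\xi_{j0}|$.

Normalize $\xi$ to have norm one at the current time, and suppose that some entry has a diffusion coefficient of modulus at least $\eps^n$, with $n$ fixed. Run the system for the time $t=\eps^{n'}$, where $n'$ is fixed and large compared with $n$. Freezing the coefficients, we write the new value of this entry as a Gaussian variable of standard deviation at least $\eps^nt^{1/2}$ plus an error. For the system stopped on leaving the above region, the $L^2$ norm of the error is at most $\eps^{-C}t$. So, with probability tending to one as $\eps\to0$, the entry has modulus at least $t^{3/4}$, while $\|\xi\|\le2$ and $s$ has moved by less than $\eps^2$.

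At time $\tau_1$ some entry of $\xi$ has modulus at least $\|\xi\|/p$. We apply the last observation at most twice, passing from $\xi_{jk}$ to $\xi_{j0}$ and from $\xi_{j0}$ to $\xi_{10}$. We obtain a constant $n_0$ such that, with probability at least $c/\lambda$, there is a stopping time $\tau_2\le3/4$ at which
\begin{equation}\label{eq:good}
|\xi_{10}|\ge\eps^{n_0},\qquad \eps/2\le s_1\le2\eps,\qquad \operatorname{dist}(s_k,I_k)\le2\eps^2\quad(k\ge2).
\end{equation}

\smallskip
\textbf{Step 3: symmetry.} Restart the system at $\tau_2$ and let $\Psi_t$ be the solution operator of \eqref{eq:lin}. Let $O$ range over the $2^p$ matrices which are diagonal in the initial eigenbasis and have diagonal entries $\pm1$. Conjugation by $O$ preserves the starting point and the law of $W$. Hence the processes $\|\Psi_t(O\xi O)\|$ and $\|\Psi_t\xi\|$ have the same law. With $e_*=v_1v_0^T+v_0v_1^T$ we have $\xi_{10}e_*=2^{-p}\sum_OO_{00}O_{11}\,O\xi O$. By linearity, for every $L$,
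\[
\pr\big(\sup_{t\le1/4}\|\Psi_t\xi\|\ge L\big)\ge2^{-p}\,\pr\big(|\xi_{10}|\sup_{t\le1/4}\|\Psi_te_*\|\ge L\big).
\]
It remains to prove that for every fixed $n$, uniformly over starting points whose eigenvalues are as in \eqref{eq:good},
\begin{equation}\label{eq:goal}
\liminf_{\lambda\to\infty}\pr\big(\sup_{t\le1/4}\|\Psi_te_*\|\ge e^{n\lambda}\big)>0.
\end{equation}
The proposition then follows with $n=n_0+1$.

\smallskip
\textbf{Step 4: the equation near corank two.} From now on $\xi(t)=\Psi_te_*$, and a dot denotes the corresponding derivative with respect to the starting point. Put
\[
\rho=\frac{\dot s_1}{s_1}=\frac{\xi_{11}}{2x_1},\qquad h=-v_1^T\dot v_0=\frac{\xi_{10}}{x_1},\qquad\psi=\rho+ih,\qquad T=\sum_{k\ge1}s_k^{-1}v_kv_k^T.
\]
On $\K'$ we have
\[
\dot v_1=hv_0+O(\|\xi\|),\qquad\dot v_0=-hv_1+O(\|\xi\|),\qquad s_1\dot Tv_1=-\rho v_1+hv_0+O(\|\xi\|),
\]
with remainders orthogonal to $v_0$ and $v_1$. By \eqref{eq:s} and \eqref{eq:v},
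\begin{equation}\label{eq:logs}
d\log s_1=\frac{v_1^TdWv_1}{s_1}+\sum_{k\ge2}\frac{dt}{x_1-x_k},\qquad dv_0=-T\,dWv_0-\tfrac12\|T\|^2v_0\,dt.
\end{equation}
Differentiating these equations and using $dh=-v_1^Td\dot v_0-\dot v_0^Tdv_1-dv_1^Td\dot v_0$ we get
\begin{align*}
d\rho&=s_1^{-1}\big(-\rho\,dW_{11}+h\,dW_{01}+h\,dW_{10}+O(\|\xi\|)dW\big)+O(\|\xi\|)dt,\\
dh&=s_1^{-1}\big(-\rho\,dW_{10}+h\,dW_{00}-h\,dW_{11}+O(\|\xi\|)dW\big)+O(|h|)dt.
\end{align*}
There is no singular drift in $dh$: up to $O(|h|)$, its three terms have the drifts $-h/(2x_1)$, $-h/(2x_1)$ and $h/x_1$. In terms of the complex Brownian motions $\zeta_j=W_{j1}+iW_{j0}$, this means that
\begin{equation}\label{eq:psi}
d\psi=s_1^{-1}\big(-\psi\,d\zeta_1+h\,d\zeta_0+O(\|\xi\|)dW\big)+O(\|\xi\|+|\psi|)dt.
\end{equation}

\smallskip
\textbf{Step 5: amplification.} We use the clock $u=\int dt/x_1$. Let $\psi^*$ be the running maximum of $|\psi|$. We stop at $u=\lambda^2$, or earlier if one of the following occurs:
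\[
\text{(i) }Y\text{ leaves }\K',\quad\text{(ii) }\|\xi\|\ge e^{-\lambda}\psi^*,\quad\text{(iii) }|\log s_1+\lambda|\ge\tfrac\lambda{10},\quad\text{(iv) }|\psi|\le e^{-\lambda/10}\psi^*.
\]
The real time elapsed is at most $\lambda^2e^{-9\lambda/5}$, so the probability of stopping by (i) tends to $0$. Initially $\|\xi\|/\psi^*\le Ce^{-2\lambda}$, and on $\K'$ we have $\|\eta\|^2\le C(\|\xi\|^2+x_1|\psi|^2)$. As $\psi^*$ is non-decreasing, It\^o's formula gives $\ex(\|\xi\|/\psi^*)^2\le C\lambda^2e^{-18\lambda/5}$ at the stopping time. So the probability of stopping by (ii) also tends to $0$.

Before the stopping time both $\|\xi\|/|\psi|$ and $x_1$ are at most $e^{-9\lambda/10}$. Let $\varphi$ be a continuous argument of $\psi$. Apply It\^o's formula to $\log\psi$, noting that $h/\psi=e^{-i\varphi}\sin\varphi$ and $d\zeta_jd\zeta_k=0$. From \eqref{eq:logs} and \eqref{eq:psi} we obtain, in the clock $u$,
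\begin{equation}\label{eq:model}
d\log s_1\simeq dw_1,\qquad d\log|\psi|\simeq-dw_1+\sin\varphi\,dw_3,\qquad d\varphi\simeq-dw_2+\sin\varphi\,dw_4.
\end{equation}
Here $w_1+iw_2=\int s_1^{-1}d\zeta_1$ and $w_3+iw_4=\int s_1^{-1}e^{-i\varphi}d\zeta_0$, so $w_1,\dots,w_4$ are independent Brownian motions in this clock. The sign $\simeq$ means equality up to drift and diffusion coefficients of size $O(e^{-9\lambda/10})$. After the stopping time we continue the three processes by the exact equations \eqref{eq:model}, on an enlarged probability space. The integrated errors on $[0,\lambda^2]$ tend to $0$ uniformly in probability.

The function $(\sin^2\varphi-q)/(1+\sin^2\varphi)$ has mean zero for $q=\sqrt2-1$. So there is a smooth periodic $f$ with $\frac12(1+\sin^2\varphi)f''(\varphi)=\sin^2\varphi-q$. It\^o's formula for $f(\varphi)$ gives
\[
\ex\sup_{u\le\lambda^2}\Big|\int_0^u\sin^2\varphi-qu\Big|\le C\lambda.
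\]
By the martingale functional central limit theorem \cite[Theorem 7.1.4]{ek}, the increments of $\lambda^{-1}(\log s_1,\log|\psi|)$ over $[0,\lambda^2r]$, $0\le r\le1$, converge in law to $(w,\sqrt q\,w'-w)$, where $w,w'$ are independent Brownian motions. This holds along any sequence of admissible starting points.

The limit is non-degenerate. Hence, with probability bounded below, both coordinates of the rescaled path stay within $1/30$ of those of $r\mapsto(0,(n+1)r)$. On this event we do not stop by (iii) or (iv). So with probability bounded below we stay in this tube and reach $u=\lambda^2$ without stopping. Since $x_1|\psi|=1$ initially, at that moment
\[
\|\xi\|\ge x_1|\psi|\ge e^{(n+1-1/10)\lambda}.
\]
This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
By Lemma \ref{lem:block} with $y=0$ and arbitrary $\kappa$, every solution from $0$ is non-negative definite. Uniqueness in law is then classical \cite{bru}: for every matrix $z\ge0$ the process
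\[
\det(I+2(t-s)z)^{-\alpha/2}\exp\big(-\ip{z(I+2(t-s)z)^{-1}}{Y_s}\big),\qquad s\le t,
\]
is a bounded martingale, and this determines the transition probabilities. So the solution has the law of $N^TN$ with $N_0=0$. At time $1$ it a.s.\ lies in $\M$ and has distinct eigenvalues.

For distinct $y,y'\in\M$ let $Y,Y'$ be the solutions from $y,y'$ driven by the same $W$. Lemma \ref{lem:log} applies to $Z=Y-Y'$ with $\eta=\sigma(Y)-\sigma(Y')$. Put $j(y,y')=\ex J_1$. We claim that if $z\in\M$ has distinct eigenvalues, then
\begin{equation}\label{eq:blow}
j(y,y')\to\infty\qquad\text{as }y,y'\to z.
\end{equation}
It is enough to consider sequences along which $(y-y')/\|y-y'\|$ converges to a unit tangent vector. Along them $(Z,\eta)/\|y-y'\|$ converges in probability to the solution of \eqref{eq:lin} starting from that vector. For this solution $\ex\sup_{t\le1}\log\|\xi(t)\|=\infty$ by Proposition \ref{prop:tail}, so its functional $J_1$ has infinite mean by Lemma \ref{lem:log}. Fatou's lemma gives \eqref{eq:blow}.

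Suppose that a strong solution from $0$ exists. By Cherny's theorem \cite{ch}, strong existence and uniqueness in law imply pathwise uniqueness. Fix $y\ne y'$ in $\M$. As $t\to\infty$ the processes $(Y_{t\,\cdot}/t,\,Y'_{t\,\cdot}/t,\,W_{t\,\cdot}/\sqrt t)$ are tight. By scaling and the continuity of $\sigma$, each limit point consists of two solutions from $0$ driven by one Brownian motion, and these must coincide. Thus $(Y_t/t,Y'_t/t)$ converges in law to $(N_1^TN_1,N_1^TN_1)$. The Markov property, scaling, \eqref{eq:blow} and Fatou's lemma give
\[
\ex(J_{2t}-J_t)=\ex\,j(Y_t/t,Y'_t/t)\to\infty,
\]
so $\ex J_t/\log t\to\infty$. On the other hand $\tr Y$ and $\tr Y'$ are squared Bessel processes, whence $\ex\sup_{s\le t}\|Z_s\|\le C(1+t)$. Lemma \ref{lem:log} and Jensen's inequality give $\ex J_t\le C\log t$ for $t\ge2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:int}]
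By Theorems \ref{thm:main} and \ref{thm:counter} and symmetry, only $\alpha\in\{0,\dots,p-2\}$ remains. We show that uniqueness in law fails at $0$, as it does for the particles \cite{gm19}. One solution is the non-negative definite process $N^TN$, where $N$ is an $\alpha\times p$ Brownian matrix (the zero process if $\alpha=0$). Now take solutions from matrices $y_n\to0$ with distinct eigenvalues. By \eqref{eq:part}, the drift of their smallest eigenvalue is at most $\alpha-p+1\le-1$. These solutions are tight and have bounded second moments at time $1$. Any limit point is a solution from $0$ whose smallest eigenvalue at time $1$ has mean at most $-1$.
\end{proof}

\end{document}
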